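# Localization with one supercharge: from Hopf to Inoue surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the partition function of four-dimensional $\mathcal N=1$ gauge theories by localization with a single supercharge, without using any isometry. We treat non-chiral theories with an anomalous axial symmetry, on primary Hopf surfaces and on the Inoue surfaces $S_M$, with an arbitrary Hermitian metric. On Hopf surfaces we recover the supersymmetric index. On Inoue surfaces, which admit no Killing vector, we obtain a new rational function of the fugacities, given by a finite sum of matrix integrals of Hall–Littlewood type. We evaluate it in closed form for $SU(N)$ SQCD and prove that it is invariant under Seiberg duality for all $N$ and $N_f>N$.

## 1 Introduction

An $\mathcal N=1$ theory with an R-symmetry preserves one supercharge on any complex surface with a Hermitian metric [2,3]. Up to anomalies [5], its partition function depends on the background only through holomorphic data [4]. Exact computations on non-Kähler surfaces have required more structure: a second supercharge, and the complex Killing vector that comes with it.

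Assel, Cassani and Martelli [1] treated diagonal Hopf surfaces with real moduli $p,q$ and $U(1)^3$-invariant metrics. They showed that the partition function is the supersymmetric index $\mathcal I(p,q)$ times a Casimir factor. That factor was later revised [6] and extended to secondary Hopf surfaces [7]. Localization has also been carried out for complex moduli [8] and on elliptic fibrations [9,10], and gluings of solid three-tori were studied in [11]. All these backgrounds have two supercharges.

With one supercharge, the locus equations are given in [1,9], and Kähler surfaces were studied in connection with Donaldson theory [12]. Localization on other topologies with one supercharge was left open in [1]. To our knowledge it has not been performed on any non-Kähler surface without Killing vectors.

In this paper we do so for the Inoue surfaces $S_M$ [13]. These are $T^3$ bundles over a circle, with monodromy $M\in SL(3,\mathbb Z)$ having eigenvalues $\alpha>1$ and $\beta\neq\bar\beta$. Set

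$$
k=\alpha\beta,\qquad \nu=-k^{-1/2},\qquad \tau=\nu^2=\bar\beta,\qquad \gamma(x)=\frac1\nu\,\frac{1-\tau x}{1-x}. \tag{1.1}
$$

Our main result is that, for the theories specified in section 2.1 and any Hermitian metric, the partition function is $e^{\mathcal A}Z[S_M]$, with

$$
Z[S_M]=\sum_{[\sigma]}\int_{N_\sigma}\!dg\;\left.\frac{\det(\nu g)}{\det(1-\tau g)}\right|_{\mathfrak g^\sigma}\;\prod_I\Big(\det g\,\det\gamma(t_Ig)\Big)\Big|_{\mathcal R_I^\sigma}. \tag{1.2}
$$

The sum is over the finitely many flat connections $\sigma$ on $T^3$ that are preserved by $M$ up to conjugation. The set $N_\sigma\subset G$ consists of the compatible holonomies around the circle, with invariant measure of total mass one. The chiral multiplets have representations $\mathcal R_I$ and fugacities $t_I$, and a superscript $\sigma$ denotes the subspace fixed by $\sigma$. The term $\mathcal A$ is an integrated local anomaly. It is the same for all flat connections, and it vanishes in an explicit limit of metrics.

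For these theories, the same derivation gives the index on every primary Hopf surface, including the non-diagonal ones, with no condition on the metric.

We then evaluate (1.2) for SQCD, with the result (5.7), and prove that it satisfies Seiberg duality [14]. This is the Inoue counterpart of the index identities of [15]. It tests (1.2) sharply. The connections with trivial $\sigma$ do not satisfy the duality in general, and the other sectors repair the mismatch because $\tau$ is an eigenvalue of $M$.

Two standard physical inputs enter the derivation of (1.2). One is the localization principle. The other is meromorphy in the fugacities [4], which we use to continue from the region $|t_I|<1$. The torsion formula (4.4), the closed form (5.7) and the duality identity are proved without these inputs.

Section 2 sets up localization with one supercharge, and section 3 describes Inoue surfaces. Section 4 derives the matrix model, and section 5 treats SQCD. We conclude in section 6. Appendix A evaluates the regularized determinants, and appendix B a matrix integral.

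## 2 Supersymmetric backgrounds and Lagrangians

### 2.1 Background geometry

Let $X$ be a primary Hopf surface or an Inoue surface $S_M$. In both cases $b_1=1$ and $b_2=0$. For $x\in\mathbb C^*$, let $L_x$ be the flat holomorphic line bundle whose sections are multiplied by $x^{-1}$ under the generator of $H_1(X,\mathbb Z)$ modulo torsion.

We choose the generator so that the degree of $L_x$, in a Gauduchon metric [16], is a positive multiple of $\log|x|$. The canonical bundle is $K=L_k$, where $k=pq$ for a Hopf surface and $k=\alpha\beta$ for $S_M$. We fix a branch of $\log k$.

We take the gauge group $G$ to be compact, simple and simply connected. We assume an anomaly-free R-symmetry and two further properties.

- **(a)** The matter representation $\bigoplus_I\mathcal R_I$ has an invariant non-degenerate symmetric bilinear form.
- **(b)** Some $U(1)$ acting on the chiral multiplets preserves the superpotential and has a non-zero ABJ anomaly.

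Property (b) is automatic if there is charged matter and no superpotential. Both properties hold for SQCD and for its magnetic dual.

A multiplet of R-charge $r_I$ takes values in $\mathcal E_I=V_I\otimes L_{t_I}$, where $V_I$ is the bundle associated with $\mathcal R_I$. Here $t_I=k^{r_I/2}u_I$, and the $u_I$ are fugacities for the connected anomaly-free flavour group.

### 2.2 Localizing terms

We use the $\delta$-exact terms of section 2 of [1], written in terms of differential forms [12,17]. Let $\iota$ denote contraction with the Hermitian form. The gauginos become $\lambda_0\in\Omega^0$, $\lambda_2\in\Omega^{0,2}$ and $\Psi=\delta A^{1,0}\in\Omega^{1,0}$.

After removing the auxiliary fields and absorbing numerical factors, the terms read

$$
\delta V_{\rm vector}=|F_A^{0,2}|^2+|\iota F_A|^2+\lambda_2\cdot\partial_A\Psi+\lambda_0\,\iota\bar\partial_A\Psi , \tag{2.1}
$$

$$
\delta V_{\rm chiral}=|\bar\partial_A\phi|^2+\psi_0\cdot\bar\partial_A^\dagger\psi_1+\psi_2\cdot\bar\partial_A\psi_1+\text{Yukawa terms}. \tag{2.2}
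$$

Here $\phi\in\Omega^0(\mathcal E)$ is the $\delta$-closed scalar and $\psi_1\in\Omega^{0,1}(\mathcal E)$. The fields $\psi_0,\psi_2$ are dual to $\Omega^0(\mathcal E)$ and $\Omega^{0,2}(\mathcal E)$.

### 2.3 Supersymmetric locus

The bosonic terms vanish when $A$ is anti-self-dual and $\phi$ is holomorphic. With one supercharge, instantons are therefore allowed by the locus equations. We remove them with a selection rule.

Since $b_2=0$ and $\chi(\mathcal O_X)=0$, the index of the Dolbeault complex of $\mathcal E_I$ is $-nT_I$. Here $n$ is the instanton number and $T_I$ is the Dynkin index. Rotate the fields by a constant angle $\vartheta$ using the symmetry in (b), with charges $q_I$. The action is unchanged, while the measure acquires the phase $\exp(\pm i\vartheta n\sum_Iq_IT_I)$. Hence every sector with $n\ne0$ contributes zero.

For $n=0$ all these indices vanish, so a common phase rotation of all the chiral multiplets is free of anomalies. It gives every superpotential coupling a charge of the same sign. The partition function is holomorphic in these couplings [4], so it is independent of them, and we set the superpotential to zero.

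What remains is the limit of vanishing dynamical scale. In this limit the axial symmetries are restored and the $t_I$ can be varied independently. We compute for $|t_I|<1$ and continue meromorphically, as is done for the index when some R-charges are negative. The continuation is essential on $S_M$: there $|k|>1$, so anomaly cancellation can force some $|t_I|>1$.

An anti-self-dual connection with $n=0$ is flat. For $|t_I|<1$, the bundle $\mathcal E_I$ is then Hermitian–Einstein of negative degree and has no holomorphic sections [16]. The locus is thus

$$
F_A=0,\qquad \phi=0 . \tag{2.3}
$$

## 3 Inoue surfaces

### 3.1 Generalities

Let $w=w_1+iw_2$ lie in the upper half plane and let $z\in\mathbb C$. The eigenvectors of $M$ identify $\mathbb Z^3$ with a lattice $\Lambda\subset\mathbb R\times\mathbb C$, on which $M$ acts by $(\alpha,\beta)$. The surface $S_M$ is the quotient by translations in $\Lambda$ and by

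$$
(w,z)\mapsto(\alpha w,\beta z),\qquad \alpha|\beta|^2=1. \tag{3.1}
$$

The form $dw\wedge dz$ shows that $K=L_{\alpha\beta}$.

This manifold is aspherical, and its fundamental group $\Lambda\rtimes\mathbb Z$ has trivial centre. It therefore admits no circle action [18]. No metric on it has a Killing vector, and no background preserves two supercharges of opposite R-charge.

We will use the following rescalings of the Tricerri metric (see [19]):

$$
ds^2_\epsilon=\epsilon^{-2}d\rho^2+e^{-2\rho}dw_1^2+e^{\rho}|dz|^2,\qquad \rho=\log(\epsilon w_2). \tag{3.2}
$$

They are Hermitian for every $\epsilon>0$. The coordinate $\rho$ has period $\ell=\log\alpha$. On $L_x$ we use the metric $e^{2a\rho}|f|^2$, with $a=\ell^{-1}\log|x|$. Its curvature is positive for $|x|>1$, in agreement with section 2.1.

### 3.2 Flat connections

A flat connection is a homomorphism $\sigma:\Lambda\to G$ together with an element of

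$$
N_\sigma=\{g\in G:\ g\,\sigma(M\lambda)\,g^{-1}=\sigma(\lambda)\ \text{ for all }\lambda\in\Lambda\}. \tag{3.3}
$$

Sections of $V\otimes L_x$ are multiplied by $\sigma(\lambda)$ under translations and by $(xg)^{-1}$ under (3.1). If $N_\sigma$ is non-empty, it is a coset of the centralizer $G_\sigma$, and it preserves the fixed subspace $V^\sigma$.

In a faithful representation, $\sigma$ is a sum of characters of $\Lambda$, and these are permuted by $M$. Each is therefore a periodic point of $M$ on the dual torus, with period bounded by the dimension. The number of fixed points of $M^m$ on that torus is

$$
|{\rm Fix}\,M^m|=|\det(M^m-1)|=(\alpha^m-1)(1-\beta^m)(1-\tau^m). \tag{3.4}
$$

It follows that only finitely many conjugacy classes $[\sigma]$ occur.

On a primary Hopf surface $\pi_1=\mathbb Z$. The same description applies there, with $\sigma$ trivial and $N_\sigma=G$.

## 4 Localization

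### 4.1 Chiral multiplet

Let $V$ be a flat unitary bundle, and let $\Delta_j$ be the Dolbeault Laplacian on $\Omega^{0,j}(V\otimes L_x)$. Define

$$
\mathcal D=(\bar\partial^\dagger,\bar\partial):\ \Omega^{0,1}\to\Omega^0\oplus\Omega^{0,2}.
$$

Since $\mathcal D\mathcal D^\dagger=\Delta_0\oplus\Delta_2$, the Gaussian integral of (2.2) gives

$$
Z(V,x)=\frac{\det\mathcal D}{\det\Delta_0},\qquad |Z(V,x)|^2=\mathcal T(V,x):=\frac{\det\Delta_2}{\det\Delta_0}. \tag{4.1}
$$

With zeta function regularization, $\mathcal T$ is the Ray–Singer holomorphic torsion.

The operator $\bar\partial$ depends holomorphically on $x$. When we vary $x$ in (4.1) with a heat kernel cutoff, the terms containing the variation of $\bar\partial^\dagger$ cancel between numerator and denominator. This leaves

$$
d\log Z={\rm Tr}_{\Omega^{0,2}}\big[(d\bar\partial)\,\bar\partial^\dagger\Delta_2^{-1}\big]-{\rm Tr}_{\Omega^0}\big[\bar\partial^\dagger(d\bar\partial)\,\Delta_0^{-1}\big]=\partial_x\log\mathcal T\;dx . \tag{4.2}
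$$

So the torsion determines $Z$ up to a constant phase.

For an acyclic complex, the variation of $\log\mathcal T$ under a change of Hermitian metrics is the integral of a local heat kernel coefficient. This statement does not require a Kähler metric [20]. A flat unitary bundle is locally trivial, so the variation is ${\rm rk}\,V$ times the one for $L_x$ alone. It is therefore enough to compute $\mathcal T$ for one family of metrics.

On $S_M$ we use (3.2). Appendix A proves that, away from the zeros and poles of $\det\gamma(xg)$,

$$
\lim_{\epsilon\to0}\log\mathcal T(V,x)=2\log\big|\det{}_{V^\sigma}\gamma(xg)\big|+C(V),\qquad C(V^*)=-C(V), \tag{4.3}
$$

where $C(V)$ is independent of $x$ and $g$. For an arbitrary metric we thus have

$$
\mathcal T(V,x)=\big|\det{}_{V^\sigma}\gamma(xg)\big|^2\;e^{C(V)+2\,{\rm rk}V\,\mathcal A_x}. \tag{4.4}
$$

Here $\mathcal A_x$ is the local anomaly, integrated from the limit $\epsilon\to0$ to the given metric. By property (a), the constants $C(V_I)$ cancel in the product over multiplets.

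The constant phases matter, because we will add different flat connections. Property (a) fixes them. At $x=k^{1/2}$, the bilinear form gives a supersymmetric mass term. The partition function does not depend on that mass, by the argument of section 2.3, so it cancels exactly against its Pauli–Villars regulator. Hence $Z(V,k^{1/2})=1$ for every real $V$.

Now $\gamma$ satisfies

$$
\gamma(x)\gamma(k/x)=1,\qquad \gamma(\pm k^{1/2})=\pm1 . \tag{4.5}
$$

For orthogonal $g$, this gives $\det\gamma(k^{1/2}g)=\det g=\pm1$. Integrating (4.2) from $x=k^{1/2}$, and dropping the anomaly, we obtain

$$
Z(V,x)=\big(\det g\,\det\gamma(xg)\big)\big|_{V^\sigma}. \tag{4.6}
$$

For a conjugate pair $V\oplus V^*$, the same argument allows the two fugacities to differ.

Another regularization of the phase would change (4.2) by local terms. Their dependence on the gauge field is proportional to the ABJ anomaly, and cancels in the full theory. All factors that do not depend on the flat connection are collected in $e^{\mathcal A}$.

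### 4.2 Vector multiplet

Consider a generic flat connection in some component, with stabilizer ${\rm Stab}$ of dimension $h$. Let $\theta$ be a closed one-form of unit period. Then $H^{0,2}({\rm ad})=0$, and $H^{0,1}({\rm ad})$ is spanned by the forms $\varphi\,\theta^{0,1}$ with $\varphi\in{\rm Lie}({\rm Stab})$. This is standard on Hopf surfaces, and on $S_M$ it follows from appendix A.

Let $\mathcal N$ be the real space of forms $\bar\partial f+\varphi\,\theta^{0,1}$, with $f$ and $\varphi$ in the real Lie algebra. The $(0,1)$ part of a fluctuation decomposes as

$$
n_1+in_2+\bar\partial^\dagger b,\qquad n_1,n_2\in\mathcal N,\quad b\in\Omega^{0,2}({\rm ad}).
$$

The Gaussian integral of (2.1) has the following factors.

1. The variable $n_1$ describes gauge transformations and flat moduli. Dividing by the gauge group leaves $d^h\varphi/(\|1\|^h\,{\rm Vol\,Stab})$.

2. We have $\iota F_A=\mathcal Pn_2+(\text{terms in }b)$, with $\mathcal P$ a real operator. It is invertible. Indeed, in a Gauduchon metric the kernel and cokernel of $\iota\partial\bar\partial$ are the parallel sections, and the directions $\varphi$ fill the cokernel because the degree of $L_x$ varies with $|x|$. The integral over $n_2$ gives $|\det\mathcal P|^{-1}$.

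3. The integral over $b$ gives $(\det\Delta_2)^{-1}$.

4. The gaugino operator is block triangular. Its diagonal blocks are the complexification of $\mathcal P$, and $\partial$ on coexact forms. Their determinant has modulus $|\det\mathcal P|(\det\Delta_2)^{1/2}$. In particular, there are no gaugino zero modes.

5. The parametrization by $(f,\varphi)$ has Gram determinant $\mathcal G=\det'\!\Delta_0\,\|\theta_H\|^{2h}$, where $\theta_H$ is the harmonic part of $\theta^{0,1}$. It contributes $\mathcal G$ for the bosons and $\mathcal G^{-1/2}$ for the fermions.

Numerical constants occur once per mode, zero modes included, and so are local. The product of the five factors has modulus

$$
\Big(\frac{\det'\Delta_0}{\det\Delta_2}\Big)^{1/2}\Big(\frac{\|\theta_H\|}{\|1\|}\Big)^{h}\frac{d^h\varphi}{{\rm Vol\,Stab}} .
$$

Twisting by $L_x$ lifts the $h$ zero modes of $\Delta_0$ to $|\log x|^2\|\theta_H\|^2/\|1\|^2$, at leading order. The vector multiplet measure is therefore

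$$
\lim_{x\uparrow1}\ \frac{1}{(1-x)^h\,Z({\rm ad},x)}\ \frac{d^h\varphi}{{\rm Vol\,Stab}}, \tag{4.7}
$$

provided that the phases also agree.

To check the phase, twist the conjugate of the gaugino operator by $L_x$. The result is $(-i\iota\partial,\bar\partial)$ acting on $\Omega^{0,1}$. Composed with $\mathcal D^{-1}$ it is triangular, with diagonal blocks $P_x\Delta_0^{-1}$ and $1$, where $P_x=-i\iota\partial\bar\partial$. Its determinant is thus $Z({\rm ad},x)\det P_x$.

By conformal invariance we may use a Gauduchon metric, with the Hermitian–Einstein metric on $L_x$. Then $P_x$ has positive real part for $|x|<1$. As $x\uparrow1$, its $h$ small eigenvalues are real to first order. The others tend to the non-zero spectrum of the real operator $P_1$. Hence the phase of $\det P_x$ tends to one. The gaugino determinant then has the phase of $1/Z({\rm ad},x)$, as (4.7) requires.

### 4.3 The matrix model

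The Weyl integration formula for the coset $N_\sigma$ identifies its normalized invariant measure, modulo conjugation by $G_\sigma$, with

$$
\det{}'_{\mathfrak g^\sigma}(1-g)\,\frac{d^h\varphi}{{\rm Vol\,Stab}}.
$$

The classical action vanishes on (2.3). Combining these facts with (4.7), we find on both families of surfaces

$$
Z=\sum_{[\sigma]}\int_{N_\sigma}dg\ \lim_{x\uparrow1}\frac{\prod_IZ(V_I,t_I)}{\det_{\mathfrak g^\sigma}(1-xg)\;Z({\rm ad},x)} . \tag{4.8}
$$

**Inoue surfaces.** Substituting (4.6) into (4.8) gives (1.2). Expanded in $\tau$ and the $t_I$, each term is a finite combination of Molien series for the compact group generated by $N_\sigma$. It is therefore a rational function, so the continuation from $|t_I|<1$ exists and is unique.

**Hopf surfaces.** A primary Hopf surface is the quotient of $\mathbb C^2\setminus\{0\}$ by

$$
(z_1,z_2)\sim(pz_1+\lambda z_2^m,\,qz_2),\qquad (p-q^m)\lambda=0 .
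$$

For $\lambda=0$ and symmetric metrics, the chiral determinant is the elliptic gamma function $\det\Gamma_e(xg;p,q)$, times a Casimir factor [1,6,8].

By section 4.1, the ratio of the torsions of two flat unitary bundles of equal rank, at the same $x$, is independent of the metric. It is also independent of $\lambda\neq0$, because rescaling $z_1$ identifies all these surfaces. For generic $x$ the complex is acyclic at $\lambda=0$, so the ratio is continuous there.

The dependence on $g$ is therefore always the same, and (4.8) is $\mathcal I(p,q)$ times a factor independent of $g$. This holds for every $\lambda$ and every Hermitian metric, as expected from the general arguments of [4].

## 5 The partition function of SQCD

### 5.1 Sum over flat connections

Consider $SU(N)$ with $N_f$ flavours. An eigenvalue $z$ of $g$ on the subspace of $\mathbb C^N$ fixed by $\sigma$ contributes the matter factor

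$$
f(z)=\prod_{a=1}^{N_f}\gamma(t_a/z)\,\gamma(\tilde t_az). \tag{5.1}
$$

For $S\subset\{1,\dots,N_f\}$, let $t_S=\prod_{a\in S}t_a$ and define

$$
R_S=\prod_{a\in S}\Big[\prod_{b\notin S}\gamma(t_b/t_a)\prod_{b=1}^{N_f}\gamma(t_a\tilde t_b)\Big],\qquad H(y)=\sum_Sy^{|S|}R_S,\qquad c=\frac{\nu}{1-\tau}. \tag{5.2}
$$

We write $\tilde R_S$ for $R_S$ with $t\leftrightarrow\tilde t$.

Appendix B shows that, for $|t_a|,|\tilde t_a|<1$,

$$
\sum_{n\ge0}y^n\nu^{n^2}\!\int_{U(n)}\!dU\,\frac{(\det U)^m\det f(U)}{\det(1-\tau\,{\rm Ad}\,U)}=
\begin{cases}(-\nu y;\tau)_\infty\,H(y),&m=0,\\[1mm] \sum_Sy^{|S|}\,t_S^m\,R_S,&m>0,\end{cases} \tag{5.3}
$$

where $(u;\tau)_\infty=\prod_{j\geq0}(1-u\tau^j)$. The substitution $U\to U^{-1}$ gives the case $m<0$, with tilded quantities.

We embed $SU(N)$ in $U(N)$. The extra $\mathfrak u(1)$ multiplies the integrand of (1.2) by $c$. We then impose $\det g=1$ by inserting $\sum_{m\in\mathbb Z}(\det g)^m$, and we impose $\det\sigma=1$ separately.

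A class $[\sigma]$ for $U(N)$ assigns a multiplicity $n_O$ to each finite orbit $O$ of $M$ on the dual torus. The integral factorizes over the orbits, and the matter couples only to the trivial one.

**Terms with $m\neq0$.** If $\sigma$ contains a non-trivial orbit, we can rotate $g$ by a phase on that block without changing the integrand. The term then vanishes. So only $\sigma=1$ contributes, and (5.3) gives

$$
\sum_{|S|=N}\Big[\frac{R_S\,t_S}{1-t_S}+\frac{\tilde R_S\,\tilde t_S}{1-\tilde t_S}\Big]. \tag{5.4}
$$

**Terms with $m=0$.** On an orbit of length $d$ and multiplicity $n$, the element $g$ cyclically permutes $d$ copies of $\mathfrak u(n)$. Hence

$$
\det{\rm Ad}\,g=(-1)^{(d-1)n},\qquad \det(1-\tau\,{\rm Ad}\,g)=\det(1-\tau^d{\rm Ad}\,U),
$$

where $U$, the restriction of $g^d$ to one block, is Haar distributed in $U(n)$.

Weight each orbit by $y^{dn}$ and set $u=-\nu y$. Equation (5.3), with $N_f=0$ and $\nu\to\nu^d$, shows that a non-trivial orbit contributes $(u^d;\tau^d)_\infty$. The trivial orbit contributes $(u;\tau)_\infty H(y)$.

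The character $\det\sigma$ lies in the finite group ${\rm Fix}\,M$, whose order we call $n_M$. We impose $\det\sigma=1$ by averaging over the characters $\chi$ of this group. The generating function is then $H(y)\,n_M^{-1}\sum_\chi\Pi_\chi$, where

$$
\Pi_\chi=\prod_O\Big(\chi\big({\textstyle\sum_{v\in O}}v\big)\,u^{|O|};\tau^{|O|}\Big)_\infty .
$$

Taking the logarithm and grouping periodic points by period gives

$$
\log\Pi_\chi=-\sum_{j\ge1}\frac{u^j}{j(1-\tau^j)}\sum_{v\in{\rm Fix}\,M^j}\chi\big(v+Mv+\dots+M^{j-1}v\big). \tag{5.5}
$$

The map $1+M+\dots+M^{j-1}$ is an isogeny of the torus, and the preimage of ${\rm Fix}\,M$ under it is ${\rm Fix}\,M^j$. It therefore maps ${\rm Fix}\,M^j$ onto ${\rm Fix}\,M$. So $\Pi_\chi=1$ for every non-trivial $\chi$.

For the trivial character we use (3.4). The denominator $1-\tau^j$ cancels, precisely because $\tau$ is an eigenvalue of $M$, and we obtain

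$$
\Pi_1=\frac{(1-\alpha u)(1-\beta u)}{(1-u)(1-ku)}=1+\frac{(1-\alpha)(1-\beta)\,u}{(1-u)(1-ku)} .
$$

Since $n_M=(\alpha-1)(1-\beta)(1-\tau)$, it follows that

$$
\frac1{n_M}\sum_\chi\Pi_\chi=1+c\,E(y),\qquad E(y)=\frac{y}{(1+\nu y)(1+y/\nu)} . \tag{5.6}
$$

We now add (5.4) to the coefficient of $y^N$ in $(1+cE)H$, and divide by $c$. The result is

$$
\boxed{\;Z_{N,N_f}=\frac1c\sum_{|S|=N}\Big[\frac{R_S}{1-t_S}+\frac{\tilde R_S\,\tilde t_S}{1-\tilde t_S}\Big]+[y^N]\,E(y)H(y)\;} \tag{5.7}
$$

where $[y^N]$ denotes the Taylor coefficient at $y=0$. This rational function depends on $M$ only through $\nu$. For $N=1$ it is the partial fraction expansion of $f(1)$, as it should be.

### 5.2 Seiberg duality

Let $\tilde N=N_f-N\ge1$. Anomaly cancellation requires

$$
\prod_at_a\tilde t_a=k^{\tilde N}. \tag{5.8}
$$

The magnetic theory has gauge group $SU(\tilde N)$ and mesons with fugacities $t_a\tilde t_b$. Its quarks have fugacities

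$$
t_a'=B/t_a,\qquad \tilde t_a'=\tilde B/\tilde t_a,\qquad\text{where}\quad B^{\tilde N}=\prod_at_a,\quad B\tilde B=k .
$$

We will prove that (5.8) implies

$$
Z_{N,N_f}(t,\tilde t)=\prod_{a,b}\gamma(t_a\tilde t_b)\ Z_{\tilde N,N_f}(t',\tilde t'). \tag{5.9}
$$

Denote the meson factor by $\mathcal M$, and magnetic quantities by primes. From (4.5) and (5.2),

$$
\mathcal M\,R'_{S^c}=R_S\ \text{ for all }S,\qquad t'_{S^c}=t_S\ \text{ for }|S|=N .
$$

The same relations hold with tildes. Thus the sums over $|S|=N$ in (5.7) agree term by term on the two sides.

The first relation also gives $\mathcal MH'(y)=y^{N_f}H(1/y)$. Since $E(1/y)=E(y)$, the last term on the magnetic side is the coefficient of $y^N$ in the expansion of $EH$ at $y=\infty$.

The difference between the two sides of (5.9) is therefore minus the sum of the residues of $y^{-N-1}EH$ at $y=-\nu$ and $y=-1/\nu$. This equals

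$$
-c\,(-\nu)^{-N}\big[H(-\nu)-\tau^NH(-1/\nu)\big]. \tag{5.10}
$$

To evaluate it, we use a determinant of the type studied by Kirillov, Noumi and Warnaar [21]:

$$
H(y)=\frac{\det\Big[\dfrac1{1-\tau t_a\tilde t_b}+\dfrac{y/\nu}{1-t_a\tilde t_b}\Big]}{\det\Big[\dfrac1{1-\tau t_a\tilde t_b}\Big]} . \tag{5.11}
$$

To verify this, expand the numerator by rows, choosing the second term in the rows of a set $S$ of size $n$. Each summand is a Cauchy determinant, and its ratio to the denominator is

$$
(y/\nu)^n\,\nu^{-n(n-1)-n(N_f-n)+nN_f}R_S=y^nR_S .
$$

Now put $X=t_a\tilde t_b$. At $y=-\nu$ and $y=-1/\nu$, the entries of the numerator are respectively

$$
\frac{(\tau-1)X}{(1-X)(1-\tau X)},\qquad \frac{\tau-1}{\tau(1-X)(1-\tau X)} .
$$

They differ by the factor $\tau t_a\tilde t_b$, which can be taken out of the rows and columns. Hence

$$
H(-\nu)=\tau^{N_f}\Big(\prod_at_a\tilde t_a\Big)H(-1/\nu). \tag{5.12}
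$$

With (5.8) the prefactor is $\tau^N$, so (5.10) vanishes. This proves (5.9).

The same argument covers $1\le N_f\le N$, with $\tilde N\le0$ in (5.8). The coefficient of $y^N$ at infinity is then zero, so the last term of (5.7) vanishes. The first sum is empty for $N_f<N$. For $N_f=N$ it cancels at generic baryon fugacity, because $\tilde R_S=R_S$ and $t_S\tilde t_S=1$.

So $Z=0$ in this range. This agrees with the runaway superpotential for $N_f<N$. For $N_f=N$ it agrees with the quantum deformed moduli space, which has no point invariant under generic flavour holonomies.

### 5.3 An example

Take $SU(2)$ with six doublets, so that $\prod_{i=1}^6t_i=k$. The dual partition function is $\prod_{i<j}\gamma(t_it_j)$. We check (5.9) directly from (1.2), in the limit where $t_1,\dots,t_5\to0$ at the same rate and $t_6\to\infty$.

Since $\gamma(0)=\nu^{-1}$ and $\gamma(\infty)=\nu$, the dual side tends to $\nu^{-5}$.

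In the sector $\sigma=1$, the unit circle contributes $\nu^{-5}/(1-\tau^2)$. The poles $z=t_6^{\pm1}$, which have crossed the contour, contribute $\nu$. This sector therefore exceeds the dual answer by

$$
\frac{1+\tau-\tau^3}{\nu(1-\tau^2)} . \tag{5.13}
$$

The other sectors are pairs of characters $\pm v$ with $Mv=v$ or $Mv=-v$. The first kind is abelian and the second is irreducible. The matter does not contribute in either case. With $D_\pm=|\det(M\pm1)|$, these sectors sum to

$$
\frac\nu2\Big[\frac{D_--1}{1-\tau}-\frac{D_+-1}{1+\tau}\Big]=-\nu(1+k)-\frac{\nu^3}{1-\tau^2}. \tag{5.14}
$$

A non-trivial $v$ of order two is counted in both terms, which reproduces its weight $\nu^3/(1-\tau^2)$. The minus sign of the irreducible connections is the factor $\det g$ derived in section 4.1.

Expression (5.14) is exactly the negative of (5.13). When $\det(x-M)=x^3-x-1$, we have $D_\pm=1$ and there are no other sectors. In that case (5.13) itself vanishes, by the characteristic equation of $M$.

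## 6 Conclusions

We have extended the localization computation of [1] to backgrounds with one supercharge and no isometries. On Inoue surfaces it yields the rational function (1.2). For SQCD this function has the closed form (5.7), and it is invariant under Seiberg duality for all ranks.

Three cases are not covered. For chiral theories the constants $C(V)$ need not cancel, and there is no massive point to fix the relative phases of the sectors. Without an anomalous axial symmetry, instantons may contribute. Finally, the other Inoue surfaces are fibred by nilmanifolds, and need a different mode analysis. It would also be interesting to derive the continuation to $|t_I|>1$ directly from vortex configurations.

## A Regularization of one-loop determinants

We prove (4.3), using the Fourier decomposition on $T^3$ employed by Ruberman and Saveliev [19] for the Dirac operator on $S_M$. In the estimates, $C$ denotes constants that are independent of $\epsilon$ and $s$.

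**Mode decomposition.** Expand in the modes $\exp i(\xi_1w_1+{\rm Re}\,\bar\xi_2z)$. Let $\mu(\xi)$ be the multiplicity of the corresponding character of $\Lambda$ in $V$.

In unitary frames for (3.2), and up to an overall constant, the Dolbeault complex is

$$
F\mapsto(\mathsf A_aF,\ \mathsf BF),\qquad (F_1,F_2)\mapsto \mathsf A_{a-1/2}F_2-\mathsf BF_1,
$$

where

$$
\mathsf A_a=\epsilon(\partial_\rho-a)+\kappa,\qquad \kappa=\xi_1e^\rho,\qquad \mathsf B=\xi_2e^{-\rho/2}.
$$

With $\mathcal U=\kappa^2+|\mathsf B|^2$, the Laplacians are

$$
\Delta_j=-\epsilon^2\partial_\rho^2+\mathcal U+\epsilon b_j\kappa+\epsilon^2m_j, \tag{A.1}
$$

$$
b_0=-1-2a,\quad m_0=a^2,\qquad b_2=2-2a,\quad m_2=(a-\tfrac12)^2 .
$$

**The mode $\xi=0$.** It takes values in $V^\sigma$ and lives on a circle of length $\ell$. For an eigenvalue $x'=e^{a\ell+i\varphi}$ of $xg$,

$$
\det\Delta_0=2(\cosh a\ell-\cos\varphi)=|1-x'|^2/|x'| .
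$$

For $\Delta_2$, the mass $a$ becomes $a-\frac12$, and the frame shifts $\varphi$ by $-\arg\beta$. Together these replace $x'$ by $x'/k$. The ratio of the two determinants is $|\gamma(x')|^2$, which gives the first term of (4.3).

**The modes $\xi\ne0$.** The monodromy acts freely on these modes, and each orbit gives $\mu(\xi)$ copies of $L^2(\mathbb R)$. By discreteness and periodicity, $\mathcal U\ge\mathcal U_0>0$ uniformly in $\rho$ and $\xi\neq0$. So for small $\epsilon$ the operators (A.1) are strictly positive, and these modes carry no cohomology.

Their contribution to $\log\mathcal T$ is $\zeta'(0)$, where $\zeta$ is the zeta function of the heat trace

$$
\Theta_\epsilon(s)={\rm Tr}_{\xi\neq0}\big(e^{-s\Delta_0}-e^{-s\Delta_2}\big).
$$

Let $\omega_r$ be a standard Brownian bridge on $[0,1]$, and put

$$
I_j=\int_0^1e^{j(\rho+\epsilon\sqrt{2s}\,\omega_r)}dr,\qquad Q=I_2\xi_1^2+I_{-1}|\xi_2|^2 .
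$$

The Feynman–Kac formula gives

$$
\Theta_\epsilon=\frac1{\epsilon\sqrt{4\pi s}}\int_0^\ell\! d\rho\;\mathbb E\sum_{\xi\ne0}\mu(\xi)\,e^{-sQ}\Big[e^{-s(\epsilon b_jI_1\xi_1+\epsilon^2m_j)}\Big]^{j=0}_{j=2}. \tag{A.2}
$$

Here $Q$ is an average of $\mathcal U$ along the path. Hence $Q\ge\mathcal U_0$, and $|I_1\xi_1|\le\sqrt Q$ by the Cauchy–Schwarz inequality. For small $\epsilon$, each summand is therefore bounded by $C\epsilon\sqrt s\,\mu(\xi)e^{-sQ/2}$.

For $\epsilon\le1$ we also have $Q\ge\mathcal U\exp(-2\sqrt{2s}\max|\omega|)$, and $\max|\omega|$ has Gaussian tails. Dominated convergence thus applies at fixed $s$. Since $b_2-b_0=3$,

$$
\Theta_\epsilon(s)\ \longrightarrow\ \Theta_0(s)=3\sqrt{\frac s{4\pi}}\int_0^\ell d\rho\sum_\xi\mu(\xi)\,\kappa\,e^{-s\,\mathcal U}. \tag{A.3}
$$

It remains to control the two ends of the $s$ integral.

For $s\ge1$, Jensen's inequality applied to the path average gives

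$$
|\Theta_\epsilon|\le C\sup_\rho\sum_{\xi\ne0}\mu(\xi)\,e^{-s\,\mathcal U/2}\le Ce^{-s\,\mathcal U_0/4}.
$$

For $s\le1$, add the term $\xi=0$ to (A.2). That term is $O(\epsilon\sqrt s)$, so this changes $\zeta'(0)$ by $O(\epsilon)$. Now apply Poisson summation. Up to a constant of bounded modulus, the term labelled by $\lambda=(\lambda_1,\lambda_2)\in\Lambda$ is the expectation and $\rho$ integral of

$$
\frac{e^{-\lambda_1^2/4sI_2-|\lambda_2|^2/4sI_{-1}}}{\epsilon\,s^2\,I_2^{1/2}\,I_{-1}}\left[\exp\Big(\frac{i\epsilon b_j\lambda_1I_1}{2I_2}+s\epsilon^2\Big(\frac{b_j^2I_1^2}{4I_2}-m_j\Big)\Big)\right]^{j=0}_{j=2}.
$$

Because $I_1^2\le I_2$, the bracket is $O\big(\epsilon(1+|\lambda_1|I_1/I_2)\big)$. All moments of $I_j^{\pm1}$ are bounded uniformly for $s,\epsilon\le1$. The terms with $\lambda\ne0$ therefore sum to $O(s^n)$ for every $n$, uniformly in $\epsilon$.

The term $\lambda=0$ has the form $\epsilon^{-1}s^{-2}\Phi(\epsilon^2s)$. The function $\Phi$ is smooth, by the symmetry $\omega\to-\omega$, and $\Phi(0)=0$. Its contribution to $\zeta'(0)$ from $s\le1$ is thus $O(\epsilon)$.

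We conclude that

$$
\zeta'(0)\ \longrightarrow\ C(V):=\int_0^\infty\Theta_0(s)\,\frac{ds}s .
$$

The estimates also show that $\zeta(0)\to0$, so the overall normalization of the Laplacians is immaterial. The function (A.3) involves neither $x$ nor $g$. It changes sign under $\mu(\xi)\to\mu(-\xi)$, that is, under $V\to V^*$. This proves (4.3).

## B Evaluation of the matrix integral

We prove (5.3). Integrals of this type, including the Pochhammer factor from the origin, are known from wall-crossing in vortex quantum mechanics [22]. We give a short proof with the Fermi gas method [23]. By continuity we may take the $t_a$ generic.

The Cauchy determinant formula reads

$$
\det_{n\times n}\Big[\frac{\nu}{1-\tau z_i/z_j}\Big]=c^n\prod_{i\ne j}\gamma(z_i/z_j)^{-1}. \tag{B.1}
$$

Put $f_m(z)=z^mf(z)$ for $m\geq0$. By the Weyl integration formula and (B.1), the left side of (5.3) is the Fredholm determinant $\det(1+\nu y\mathcal K)$, where

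$$
(\mathcal K\phi)(w)=\oint_{|z|=1}\frac{dz}{2\pi i}\,\frac{f_m(z)\phi(z)}{z-\tau w}.
$$

This operator acts on the Hardy space of the unit disc. It is trace class because $|\tau|<1$.

Inside the disc, $f_m$ has only simple poles, at the points $t_a$. It vanishes at the points $\tau t_a$, and $f_m(0)=\delta_{m,0}$.

If $\phi$ vanishes at all the $t_a$, then $(\mathcal K\phi)(w)=f_m(\tau w)\phi(\tau w)$, which again vanishes at all the $t_a$. Such functions therefore form an invariant subspace. On it, $\mathcal K$ is triangular with respect to the order of vanishing at the origin, with diagonal entries $f_m(0)\tau^j$ for $j\ge0$. This subspace contributes $(-\nu y;\tau)_\infty$ for $m=0$, and $1$ for $m>0$.

The quotient space has coordinates $\phi(t_a)$. Taking residues,

$$
(\mathcal K\phi)(t_b)=\sum_a\frac{\varrho_a\,\phi(t_a)}{1-\tau t_b/t_a},\qquad \varrho_a=\frac{t_a^m}{c}\prod_{a'\ne a}\gamma(t_{a'}/t_a)\prod_{a'}\gamma(t_a\tilde t_{a'}).
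$$

By (B.1), the principal minor of $\nu\mathcal K$ on a subset $S$ is $t_S^mR_S$. The quotient therefore contributes $\sum_Sy^{|S|}t_S^mR_S$. Multiplying the two contributions gives (5.3).

## References

[1] B. Assel, D. Cassani, D. Martelli, *Localization on Hopf surfaces*, arXiv:1405.5144.

[2] G. Festuccia, N. Seiberg, arXiv:1105.0689.

[3] C. Klare, A. Tomasiello, A. Zaffaroni, arXiv:1205.1062; T. Dumitrescu, G. Festuccia, N. Seiberg, arXiv:1205.1115.

[4] C. Closset, T. Dumitrescu, G. Festuccia, Z. Komargodski, *The geometry of supersymmetric partition functions*, arXiv:1309.5876.

[5] I. Papadimitriou, arXiv:1703.04299; C. Closset, L. Di Pietro, H. Kim, arXiv:1905.05722.

[6] A. Arabi Ardehali, J. Liu, P. Szepietowski, arXiv:1502.07737; B. Assel, D. Cassani, L. Di Pietro, Z. Komargodski, J. Lorenzen, D. Martelli, arXiv:1503.05537.

[7] D. Martelli, J. Sparks, arXiv:1512.02521.

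[8] C. Closset, I. Shamir, arXiv:1311.2430; A. Cabo-Bizet, D. Cassani, D. Martelli, S. Murthy, arXiv:1810.11442.

[9] T. Nishioka, I. Yaakov, arXiv:1407.8520.

[10] C. Closset, H. Kim, B. Willett, arXiv:1707.05774.

[11] A. Gadde, arXiv:2004.13490.

[12] A. Johansen, hep-th/9403017; E. Witten, hep-th/9403195.

[13] M. Inoue, *On surfaces of class VII$_0$*, Invent. Math. 24 (1974) 269.

[14] N. Seiberg, hep-th/9411149.

[15] F. Dolan, H. Osborn, arXiv:0801.4947; E. Rains, math/0309252.

[16] M. Lübke, A. Teleman, *The Kobayashi–Hitchin correspondence*, World Scientific, 1995.

[17] C. Closset, T. Dumitrescu, G. Festuccia, Z. Komargodski, arXiv:1407.2598.

[18] P. Conner, F. Raymond, *Actions of compact Lie groups on aspherical manifolds*, in *Topology of Manifolds*, Markham, 1970.

[19] D. Ruberman, N. Saveliev, *On the spectral sets of Inoue surfaces*, arXiv:2012.05372.

[20] D. Ray, I. Singer, Ann. Math. 98 (1973) 154; J.-M. Bismut, H. Gillet, C. Soulé, Commun. Math. Phys. 115 (1988) 301.

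[21] A. N. Kirillov, M. Noumi, Duke Math. J. 93 (1998) 1; S. O. Warnaar, Compos. Math. 144 (2008) 271.

[22] C. Hwang, P. Yi, Y. Yoshida, arXiv:1703.00213.

[23] M. Mariño, P. Putrov, arXiv:1110.4066.
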